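\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\large\bf A short proof of convergence to the quasi-stationary
distributions of the Ornstein-Uhlenbeck process.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $(X_t)$ be an Ornstein-Uhlenbeck process whose initial density on
$\RR_+$ varies regularly with exponent $-(1+\eta)$, $0<\eta<1$. Lladser and
San Mart\'{\i}n showed that the law of $X_t$, given that zero has not yet
been reached, converges to a quasi-stationary distribution determined by
$\eta$. We give a short, self-contained proof. The tail of the killed process
is a Gaussian average of the initial tail, and dominated convergence in this
formula yields the theorem, with convergence in total variation.
\end{abstract}

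\section{Introduction}

Let $(B_t)$ be a Brownian motion, fix $a>0$, and consider the
Ornstein-Uhlenbeck process
\begin{equation}\label{sde}
dX_t=dB_t-aX_t\,dt .
\end{equation}
We write $P_x$, $P_\mu$ or $P_f$ according as the process starts from a point
$x$, a law $\mu$ or a density $f$. Put $T:=\inf\{t\ge0:X_t=0\}$, and let
\[
\mathcal{L}^*\varphi(y):=\tfrac12\varphi''(y)+\bigl(ay\,\varphi(y)\bigr)'
\]
be the formal adjoint of the generator.

A law $\nu$ on $(0,\infty)$ is a quasi-stationary distribution ($qsd$) when
$P_\nu(X_t\in\cdot\mid T>t)=\nu$ for all $t$. Its domain of attraction
consists of the laws $\mu$ for which $P_\mu(X_t\in\cdot\mid T>t)$ tends weakly
to $\nu$. For $\lambda>0$, let $\varphi_\lambda$ be the unique solution of the
linear initial value problem
\begin{equation}\label{ode}
\mathcal{L}^*\varphi_\lambda=-\lambda\varphi_\lambda,\qquad
\varphi_\lambda(0)=0,\quad \varphi_\lambda'(0)=1 .
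\end{equation}
When $\varphi_\lambda$ is non-negative and integrable on $\RR_+$, we call
$\nu_\lambda$ the law on $\RR_+$ with density proportional to
$\varphi_\lambda$.

The purpose of this note is to give a simple proof of the theorem of Lladser
and San Mart\'{\i}n \cite{LSM}. Regular variation is recalled in section 3.

\bigskip
\noindent{\bf Theorem}\\
Let $f$ be a probability density on $\RR_+$ which varies regularly with
exponent $-(1+\eta)$, $\eta\in(0,1)$, and put $\lambda^*:=a\eta$. Then
$\varphi_{\lambda^*}$ is non-negative and integrable on $\RR_+$, and
\[
\lim_{t\to\infty}P_f(X_t\in A\mid T>t)=\nu_{\lambda^*}(A)
\]
for every Borel set $A\subset\RR_+$, uniformly in $A$.

\bigskip
The uniformity in $A$ is not stated in \cite{LSM}, but it requires no extra
work. The proof also gives the limit explicitly: if $Z$ is a centered Gaussian
variable of variance $1/(2a)$, then
\[
\nu_{\lambda^*}\bigl((y,\infty)\bigr)=\frac{E|y-Z|^{-\eta}}{E|Z|^{-\eta}},
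\qquad y\ge0 .
\]
This formula explains the range of $\eta$. The expectations are finite because
$\eta<1$, and the ratio vanishes at infinity because $\eta>0$.

We know of two earlier proofs, and both identify weak limits along
subsequences. The original one \cite{LSM} obtains tightness from a moment
estimate and Karamata's theorem, and then computes the limit of
$P_f(T>t+s)/P_f(T>t)$. It studies $\varphi_\lambda$ through its power series,
and recognizes the limit points by the completeness of a Gaussian family. The
second is due to Yamato \cite{Yamato}. He reduces weak convergence to the same
ratio limit, by compactness and a uniqueness property of hitting time laws, and
applies this criterion to a class of Kummer diffusions. His result covers
(\ref{sde}) and asks only that the initial tail vary regularly.

Here the limit of the conditional density is computed directly. Hence we need
no tightness, no subsequences, no uniqueness theorem for hitting time laws and
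no result from the theory of regular variation. Nor do we need to know
beforehand that $\nu_{\lambda^*}$ exists or is a $qsd$.

The individual ingredients are classical, and we prove what we use of them.
Formula (\ref{dual}) below is an instance of the duality between absorbed and
reflected processes; see Siegmund \cite{Siegmund}, and Foucart and M\"ohle
\cite{FM} for the link it gives between eigenfunctions and eigenmeasures.
Lemma \ref{tail}(b) is a weak form of Potter's bounds
\cite[Theorem 1.5.6]{BGT}, and the passage to the limit is the argument behind
Breiman's lemma on products \cite{Breiman}. Haas and Rivero \cite{HR} relate
the $qsd$ of Ornstein-Uhlenbeck type processes to self-similarity. Finally,
Lee and Ben-Ari \cite{LB} apply Scheff\'e's lemma to explicit conditional
densities for Brownian motion with constant drift, a case treated earlier by
Mart\'{\i}nez, Picco and San Mart\'{\i}n \cite{MPSM}.

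Section 2 derives the formula for the tail of the killed process, and section 3
deduces the Theorem from it.

\section{A fact about the Ornstein-Uhlenbeck process}

Set
\[
n_s(x):=\frac{1}{\sqrt{2\pi s}}\,e^{-x^2/(2s)},\qquad
h(t):=\frac{1-e^{-2at}}{2a},\qquad
G(x):=\int_x^\infty f(r)\,dr .
\]
The solution of (\ref{sde}) is $X_t=e^{-at}X_0+W_t$, where
$W_t:=\int_0^te^{-a(t-r)}dB_r$ has density $n_{h(t)}$.

Let $x,t>0$ and $y\ge0$. The process started from zero is symmetric, so the
strong Markov property at $T$ gives
\[
P_x(X_t>y,\,T\le t)=P_x(X_t<-y,\,T\le t)=P_x(X_t<-y).
\]
Subtracting this from $P_x(X_t>y)$ and using the symmetry of $W_t$, we get
\begin{align}
P_x(X_t>y,\,T>t)&=P(W_t>y-e^{-at}x)-P(W_t>y+e^{-at}x)\nonumber\\
&=P\bigl(e^{at}|y-W_t|<x\bigr).\label{dual}
\end{align}
Now integrate against $f(x)\,dx$. By Fubini's theorem the right hand side
becomes $E\,G(e^{at}|y-W_t|)$, that is,
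\begin{equation}\label{key}
S_t(y):=P_f(X_t>y,\,T>t)=\int_\RR G(e^{at}|z|)\,n_{h(t)}(y-z)\,dz .
\end{equation}
Since $G$ is bounded, (\ref{key}) is smooth in $y$ and may be differentiated
under the integral sign. Also $S_t(0)=P_f(T>t)>0$. Therefore the law
$P_f(X_t\in\cdot\mid T>t)$ has the density
\begin{equation}\label{density}
\rho_t(y):=-\frac{S_t'(y)}{S_t(0)},\qquad y>0 .
\end{equation}

\section{Proof of the main result}

A measurable function $f$, positive near infinity, {\bf varies regularly with
exponent} $\beta$ when $f(zx)/f(x)\to z^\beta$ as $x\to\infty$, for each $z>0$.
From now on $f$ is as in the Theorem, so that $0<G\le1$, and we fix
$\kappa\in(\eta,1)$. The first lemma allows us to pass to the limit in
(\ref{key}), and the second identifies the limit.

\begin{lemma}\label{tail}\hfill
\begin{description}
\item[(a)] For every $z>0$, $G(uz)/G(u)\to z^{-\eta}$ as $u\to\infty$.
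\item[(b)] There are $u_0,C>0$ such that $G(uz)/G(u)\le1+Cz^{-\kappa}$ for all
$u\ge u_0$ and $z>0$.
\end{description}
\end{lemma}

\noindent{\bf Proof:} A change of variables gives
\[
\frac{G(uz)}{G(u)}=\int_u^\infty\frac{zf(zx)}{f(x)}\;\frac{f(x)\,dx}{G(u)}
\]
for large $u$. This is an average over $x>u$ of a function which tends to
$z^{-\eta}$, and (a) follows.

By (a), there is $u_0>0$ such that $G(x)\le2^\kappa G(2x)$ for all $x\ge u_0$.
If $u_0\le x\le u$, take the integer $k\ge0$ with $u\le2^kx<2u$. As $G$ is
non-increasing,
\[
G(x)\le2^{k\kappa}G(2^kx)\le(2u/x)^\kappa\,G(u).
\]
For $z\le1$ and $u\ge u_0$, use this with $x=\max(u_0,uz)$. Since $G\le1$,
\[
G(u_0)\,G(uz)\le G(x)\le(2/z)^\kappa\,G(u).
\]
For $z>1$ we have $G(uz)\le G(u)$. So (b) holds with
$C=2^\kappa/G(u_0)$.\hfill$\Box$

\begin{lemma}\label{limit}\hfill

The function
\[
H(y):=\int_\RR|z|^{-\eta}\,n_{1/(2a)}(y-z)\,dz
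\]
is positive and smooth, tends to $0$ as $y\to\infty$, and satisfies
$-H'=2\lambda^*H(0)\,\varphi_{\lambda^*}$.
\end{lemma}

\noindent{\bf Proof:} For $s>0$ put
$v(s,y):=\int_\RR|z|^{-\eta}n_s(y-z)\,dz$. For any $R>0$, the function
$|z|^{-\eta}$ is integrable on $[-R,R]$ and at most $R^{-\eta}$ elsewhere.
Hence $v$ is finite and positive, may be differentiated under the integral sign
any number of times, and solves the heat equation
$\partial_sv=\frac12\partial_{yy}v$. The same splitting gives
$\limsup_{y\to\infty}H(y)\le R^{-\eta}$ for every $R$, so $H(y)\to0$.

The substitution $z\mapsto cz$ shows that $v(c^2s,cy)=c^{-\eta}v(s,y)$ for
$c>0$. Differentiating at $c=1$ and using the heat equation, we obtain
$s\,\partial_{yy}v+y\,\partial_yv=-\eta v$. At $s=1/(2a)$ this reads
\begin{equation}\label{euler}
\tfrac12H''+ayH'=-\lambda^*H .
\end{equation}
The derivative of (\ref{euler}) is $\mathcal{L}^*H'=-\lambda^*H'$. Moreover
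$H'(0)=0$ because $H$ is even, and $H''(0)=-2\lambda^*H(0)$ by (\ref{euler}).
The last assertion now follows from uniqueness in (\ref{ode}).\hfill$\Box$

\bigskip
\noindent{\bf Proof of the Theorem}

Fix $y\ge0$ and an order of differentiation $j\in\{0,1\}$. By (\ref{key}),
\[
\frac{S_t^{(j)}(y)}{G(e^{at})}
=\int_\RR\frac{G(e^{at}|z|)}{G(e^{at})}\;n_{h(t)}^{(j)}(y-z)\,dz .
\]
Let $t\to\infty$. Then $h(t)\to1/(2a)$, so by Lemma \ref{tail}(a) the integrand
tends to $|z|^{-\eta}\,n^{(j)}_{1/(2a)}(y-z)$ for every $z\ne0$. For $t\ge1$ we
have $h(1)\le h(t)\le1/(2a)$. Together with Lemma \ref{tail}(b), this bounds
the absolute value of the integrand, for all large $t$, by a fixed multiple of
\[
\bigl(1+|z|^{-\kappa}\bigr)\,|y-z|^j\,e^{-a(y-z)^2},
\]
which is integrable in $z$ because $\kappa<1$. By dominated convergence,
\begin{equation}\label{conv}
\lim_{t\to\infty}\frac{S_t^{(j)}(y)}{G(e^{at})}=H^{(j)}(y).
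\end{equation}
From (\ref{density}), (\ref{conv}) and Lemma \ref{limit} we conclude that, for
every $y>0$,
\[
\lim_{t\to\infty}\rho_t(y)=\rho(y):=-\frac{H'(y)}{H(0)}
=2\lambda^*\varphi_{\lambda^*}(y).
\]
The function $\rho$ is non-negative, being a limit of densities, and
$\int_0^\infty\rho=1$ because $H$ vanishes at infinity. Thus
$\varphi_{\lambda^*}$ is non-negative and integrable, and $\rho$ is the density
of $\nu_{\lambda^*}$. We finish with Scheff\'e's argument. Since $\rho_t$ and
$\rho$ are both probability densities,
\[
\sup_A\bigl|P_f(X_t\in A\mid T>t)-\nu_{\lambda^*}(A)\bigr|
=\int_0^\infty\bigl(\rho(y)-\rho_t(y)\bigr)^+dy .
\]
The integrand is at most $\rho$ and tends to $0$ pointwise, so the integral
tends to $0$.\hfill$\Box$

\bigskip
\noindent{\bf Remarks.}

(1) The existence of an initial density mattered only for Lemma \ref{tail}(a).
So the proof gives convergence in total variation from every law $\mu$ on
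$(0,\infty)$ whose tail $G(x)=\mu((x,\infty))$ varies regularly with exponent
$-\eta$. This is the hypothesis under which \cite{Yamato} obtains weak
convergence.

(2) The fact that $\nu_{\lambda^*}$ is a $qsd$ also follows. By (\ref{conv}),
$P_f(T>t)\sim H(0)\,G(e^{at})$, and so
$S_{t+s}(0)/S_t(0)\to e^{-\lambda^*s}$ by Lemma \ref{tail}(a). The Markov
property gives
\[
P_{\rho_t}(X_s\in A,\,T>s)=\frac{S_{t+s}(0)}{S_t(0)}\int_A\rho_{t+s}(y)\,dy .
\]
Letting $t\to\infty$ and using the convergence in total variation, we get
$P_{\nu_{\lambda^*}}(X_s\in A,\,T>s)=e^{-\lambda^*s}\nu_{\lambda^*}(A)$.

\end{document}
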